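\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\markov}{\leftrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tB}{\tilde B}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tK}{\tilde K}
\newcommand{\tG}{\tilde G}
\newcommand{\tN}{\tilde N}
\newcommand{\tS}{\tilde\Sigma}

\begin{document}

\title{Interactive Secret Key Agreement from Gaussian Sources with a Non-Degraded Eavesdropper: Exact Key--Communication Trade-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the trade-off between key rate and public communication rate for vector Gaussian sources when the number of rounds is unlimited and the eavesdropper is arbitrarily correlated with both parties. We prove that every supporting line of the one-way region remains a valid bound for interactive protocols, provided that backward communication is charged a price given by a semidefinite program. Whenever this price does not exceed the slope of the line, the interactive trade-off is determined exactly. This happens on open sets of non-degraded sources, for which the key capacity with unlimited discussion is not known. In particular, in the Gaussian satellite model with a sufficiently less noisy receiver for Bob, we find the minimum communication for every key rate up to a gap below the one-way capacity that depends only on a noise ratio. The converse interpolates between conditional covariance matrices of the source.
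\end{abstract}

\begin{IEEEkeywords}
Eavesdropper, Fisher Information, Interactive Communication, Key Agreement, Satellite Model, Vector Gaussian Sources
\end{IEEEkeywords}

\section{Introduction}

In the source model of key agreement \cite{maurer,ac}, Alice and Bob turn correlated observations $X^n$ and $Y^n$ into a key by public discussion, while Eve observes $Z^n$ and the discussion. Csisz\'ar and Narayan \cite{cn} characterized the trade-off between key rate and communication rate when only Alice speaks. Watanabe and Oohama evaluated it for scalar \cite{wo1} and vector \cite{wo2} Gaussian sources. Later work on the Gaussian problem gave water-filling formulas \cite{lcv1}, added a private channel \cite{xc}, and constructed lattice codes \cite{llb}. All of these results concern a single message.

Much less is known when Bob may answer. Without side information at Eve, rate limited interaction was studied by Tyagi \cite{tyagi} and by Liu, Cuff and Verd\'u \cite{lcv2}. The latter showed that interaction does not improve the initial slope of the Gaussian trade-off. Chou and Bloch \cite{cb} considered an eavesdropper and one message in each direction. For general sources and many rounds, even the capacity with unlimited discussion is open \cite{ga,ggk,ag}. The standard example is the satellite model, in which all three parties receive noisy versions of one signal. It is the scenario that motivates \cite{wo2}, and it is also the model in which interaction was first seen to create a key where one message cannot \cite{maurer,naito}.

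In this paper we prove an outer bound for all vector Gaussian sources and all interactive protocols, and we show that it is tight for large classes of non-degraded sources. For scalar sources the tightness condition has a closed form. It covers the entire trade-off curve for one open family of sources, and an explicit initial part of the curve for the satellite model. For vector sources it covers a neighborhood of every degraded source with $\Sigma_{y|xz}\prec\Sigma_{y|x}$. It also covers all key rates except a bounded number of bits per dimension under an explicit asymmetry condition. We know of no earlier exact solution of the rate limited problem with unlimited rounds for an open set of sources with an eavesdropper.

There are two obstacles. First, the usual single-letterization of an interactive protocol conditions on $(X^{i-1},Y_{i+1}^n)$ \cite{kaspi,lcv2}, whereas Eve's term calls for conditioning on other letters of $Z^n$. The latter destroys the product structure of the protocol. Second, the one-way solution depends only on the laws of $(X,Y)$ and $(X,Z)$, which is what allows the reduction to degraded sources in \cite{wo2}. An interactive protocol depends on the whole joint law.

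We avoid both obstacles by not single-letterizing. For a fixed protocol we consider the information that it reveals to every possible Gaussian observer, as a function of that observer's error covariance. The gradient of this function is monotone, and it is block diagonal wherever the covariance is. Integrating it along three line segments gives the bound.

Several ingredients have precedents. The monotonicity is a matrix Fisher information inequality \cite{stam,zamir}. Side information that makes two sources independent is used in multiterminal source coding \cite{wtv,wcw}. Comparing Eve with a fictitious observer is due to Gohari and Anantharam \cite{ga}. Our change of variable is modeled on the one in \cite{wo2}, and our segments imitate the conditioning of \cite{kaspi,lcv2} mentioned above.

Section \ref{sec:form} formulates the problem. Section \ref{sec:main} states the results and gives examples. Section \ref{sec:outer} proves the outer bound, and Section \ref{sec:exact} derives the exact results from it. Section \ref{sec:concl} lists what remains open.

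\section{Problem Formulation}\label{sec:form}

Logarithms are natural unless we speak of bits. We write $\ip{A}{B}=\tr(AB)$ for symmetric matrices, $\|\cdot\|$ for the operator norm, and $|v|_H^2=v^THv$. The positive part of a symmetric matrix is $(\cdot)_+$.

Let $(X,Y,Z)$ be a zero mean Gaussian vector with positive definite covariance matrix, where $X\in\mathbb R^{m_x}$ and $Y\in\mathbb R^{m_y}$. Put $W=(X,Y)$. Alice, Bob and Eve observe $n$ i.i.d.\ copies of $X$, $Y$ and $Z$, respectively.

Alice and Bob have independent local randomness. They alternately send public messages $F_1,\dots,F_t$ from finite sets ${\cal F}_1,\dots,{\cal F}_t$, where $t$ may depend on $n$ in any way. Each message is a function of the sender's observation, the sender's randomness and the earlier messages. Let $F=(F_1,\dots,F_t)$. Finally, Alice and Bob compute keys $S_n$ and $S_n'$ in a finite set ${\cal S}_n$. As in \cite{wo2}, we require
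\[
\varepsilon_n:=\Pr\{S_n\ne S_n'\}\to0,\qquad \nu_n:=\log|{\cal S}_n|-H(S_n|F,Z^n)\to0 .
\]
A triple $(R_1,R_2,R_k)$ is achievable if such protocols exist with $\liminf\frac1n\log|{\cal S}_n|\ge R_k$, and with $\limsup\frac1n\sum_j\log|{\cal F}_j|$ at most $R_1$ over Alice's messages and at most $R_2$ over Bob's. The function of interest is
\[
R_p^*(R_k):=\inf\{R_1+R_2:(R_1,R_2,R_k)\text{ is achievable}\}.
\]

After invertible linear maps of $X$, $Y$ and $Z$, we may assume that the conditional covariances $\Sigma_{x|y}$, $\Sigma_{y|x}$ and $\Sigma_{z|xy}$ are identity matrices. Then
\[
\Sigma_w^{-1}=J:=\begin{bmatrix}I&-B\\-B^T&I\end{bmatrix},\qquad Z=E_xX+E_yY+N,
\]
where $\|B\|<1$ and $N\sim{\cal N}(0,I)$ is independent of $W$. The source is degraded, meaning $X\markov Y\markov Z$, exactly when $E_x=0$. We set
\[
G=[E_x\ E_y]^T[E_x\ E_y],\qquad K=J+G,\qquad Q=K^{-1}=\Sigma_{w|z},\qquad \kappa=\|K_{yy}\|,
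\]
where subscripts $xx$, $xy$ and $yy$ denote blocks. Let $\lambda_1\ge\dots\ge\lambda_{m_x}$ be the eigenvalues of $Q_{xx}$.

For a \emph{slope} $\mu>0$ we use the notation
\[
\lambda=1+\mu,\qquad a=\mu/\lambda,\qquad A=\mu^{-1}(I-\lambda Q_{xx}^{-1})_+ ,
\]
and we define
\[
R_p(\mu)=\frac12\log\det(I+A),\qquad
R_k(\mu)=\frac12\log\frac{\det(I+AQ_{xx})}{\det(I+A)}=\frac12\sum_i\log^+\frac{\lambda_i}{\lambda}.
\]

\begin{proposition}(\cite[Proposition 3]{wo2})\label{prop:direct}
If $U_0$ is jointly Gaussian with the source and $U_0\markov X\markov(Y,Z)$, then $\big(I(U_0;X|Y),\,0,\,I(U_0;Y)-I(U_0;Z)\big)$ is achievable.
\end{proposition}

Taking $U_0=A^{1/2}X+{\cal N}(0,I)$ shows that $(R_p(\mu),0,R_k(\mu))$ is achievable. As $\mu\to0$, the key rate $R_k(\mu)$ increases continuously to the one-way capacity $C_1=\frac12\sum_i\log^+\lambda_i$.

We say that \emph{one message is optimal at slope $\mu$} if every achievable triple satisfies
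\[
R_k-R_k(\mu)\le\mu\big(R_1+R_2-R_p(\mu)\big).
\]
This implies $R_p^*(R_k(\mu))=R_p(\mu)$.

\section{Main Result}\label{sec:main}

\subsection{Main Theorems}

Fix $\mu>0$, and put $D=\diag(A,0)$ and $C=\diag((I+A)^{-1/2},I)$. The \emph{tilted source} is given by
\[
\tB=(I+A)^{-1/2}B,\qquad \tG=CGC,\qquad \tK=C(K+D)C,\qquad \tQ=\tK^{-1}.
\]
This is the source conditioned on the above $U_0$ and normalized again. The matrix $\tQ_{xx}$ has the same eigenvectors as $Q_{xx}$ and has eigenvalues $\min\{\lambda_i,\lambda\}$. Hence
\begin{equation}\label{eq:slack}
\tQ_{xx}\preceq\lambda I,\qquad A(\lambda I-\tQ_{xx})=0,\qquad \tK_{yy}=K_{yy}.
\end{equation}
A pair $(H,T)$ of symmetric $m_y\times m_y$ matrices is \emph{admissible} if
\begin{equation}\label{eq:adm}
0\prec H\preceq(I-\tB^T\tB)^{-1},\qquad T\succeq\tQ_{yy}-H,\qquad
\begin{bmatrix}\mu I-\tB H\tB^T&\tQ_{xy}-\tB H\\ \tQ_{yx}-H\tB^T&T\end{bmatrix}\succeq0 .
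\end{equation}
Admissible pairs always exist: take $H$ small and $T$ large.

\begin{theorem}\label{thm:outer}
For every source, every $\mu>0$ and every admissible pair $(H,T)$, all achievable triples satisfy
\begin{equation}\label{eq:outer}
R_k-R_k(\mu)\le\mu\big(R_1-R_p(\mu)\big)+LR_2,\qquad L:=\|aI+a^2H+\kappa T\| .
\end{equation}
In particular, one message is optimal at slope $\mu$ if some admissible pair satisfies
\begin{equation}\label{eq:crit}
H+\kappa a^{-2}T\preceq\lambda I .
\end{equation}
\end{theorem}

Minimizing $L$ is a semidefinite program. For $R_2=0$, the bound (\ref{eq:outer}) is the converse of the one-way problem solved in \cite{wo2}.

For scalar sources, (\ref{eq:crit}) leads to a closed form. Write $B=r$, $E_x=e_x$ and $E_y=e_y$. We may assume $r>0$. For $e_y\ne0$ define
\[
\rho=\frac{e_x}{r\,e_y},\qquad \Delta(\rho)=-\frac12\log\Big[1-\Big(\frac{4\rho}{(1+\rho)^2}\Big)^{1/3}\Big]\quad(0<\rho<1).
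\]

\begin{theorem}\label{thm:scalar}
Let $X,Y,Z$ be scalar with $e_y\neq0$ and $\lambda_1>1$. Then
\begin{equation}\label{eq:scalar}
R_p^*(R_k)=\frac12\log\frac{\lambda_1-1}{\lambda_1-e^{2R_k}}
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item $-1\le\rho\le0$ and $0\le R_k<C_1$.
\item $0<\rho<1$, $R_k\ge0$, and $1-e^{2R_k}/\lambda_1\ge2\sqrt{\kappa\rho}/(1+\rho)$. This case includes all $R_k$ with $0\le R_k\le C_1-\Delta(\rho)$.
\end{enumerate}
\end{theorem}

For vector sources with $G\ne0$, we measure the asymmetry between Alice and Bob by
\[
\gamma=\|G\|,\qquad \eta=\lambda_{\min}\big(\gamma^{-1}(G_{yy}-B^TG_{xx}B)+I-B^TB\big)\in[-1,2].
\]

\begin{theorem}\label{thm:vector}
\begin{enumerate}
\item Let a degraded source have $G_{yy}\succ0$, and let $\mu_0>0$. For all sources in some neighborhood of it, degraded or not, one message is optimal at every slope $\mu\ge\mu_0$.
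\item If $\eta\sqrt\lambda\ge26(1+\lambda\gamma)$, then one message is optimal at slope $\mu$. Consequently, for every source with $\eta>0$, the function $R_p^*$ coincides with the one-way curve $R_k(\mu)\mapsto R_p(\mu)$ for
\begin{equation}\label{eq:range}
0\le R_k\le\frac12\sum_i\log^+\frac{\lambda_i}{\lambda_*},\qquad \lambda_*=2\cdot10^5\,\eta^{-6}.
\end{equation}
\end{enumerate}
\end{theorem}

Part 1 reaches arbitrarily large communication rates. Part 2 concerns the steep part of the curve, but its threshold depends neither on the dimensions nor on the signal-to-noise ratio. The constants have not been optimized.

No protocol exceeds the key rate $I(X;Y|Z)=\frac12\log(\det Q_{xx}\det K_{xx})$ \cite{maurer,ac}. So the range (\ref{eq:range}) misses at most $\frac12\log(\lambda_*(1+\gamma))$ per dimension of $X$ out of all key rates that interactive protocols can achieve. All three theorems also hold with Alice and Bob exchanged.

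\begin{remark}
Some restriction on the slope is necessary in part 2. The scalar source with $r=1/2$, $e_y=0$ and $e_x\ne0$ has $\eta=1/2$, but $Q_{yy}>\max\{1,Q_{xx}\}$. For this source a single message from Bob is better than one from Alice at every positive rate.
\end{remark}

\subsection{Numerical Examples}

In the satellite model,
\[
X=X_0+N_A,\qquad Y=X_0+N_B,\qquad Z=X_0+N_E,
\]
with four independent Gaussian terms of variances $\sigma_0^2,\sigma_A^2,\sigma_B^2,\sigma_E^2$. No ordering of $X,Y,Z$ forms a Markov chain. The parameter $\rho$ does not depend on the scaling of $X$ and $Y$. Since $\mathbb E[Z|X,Y]$ is proportional to $X/\sigma_A^2+Y/\sigma_B^2$, we get
\[
\rho=\frac{\sigma_B^2}{\sigma_A^2}+\frac{\sigma_B^2}{\sigma_0^2},\qquad \lambda_1=\frac{\mathrm{Var}(X|Z)}{\mathrm{Var}(X|Y)} .
\]
Thus the gap $\Delta(\rho)$ does not depend on Eve's noise. Some values are as follows.
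\[
\begin{array}{c|cccc}
\rho&0.01&0.1&0.25&0.5\\\hline
\Delta(\rho)\text{ in bits}&0.30&0.85&1.43&2.35
\end{array}
\]
For $(\sigma_0^2,\sigma_A^2,\sigma_B^2,\sigma_E^2)=(1000,1,0.1,100)$, both $C_1$ and $I(X;Y|Z)$ are about $3.19$ bits. Formula (\ref{eq:scalar}) is exact for all $R_k\le2.34$ bits.

For a vector example, let $X_0$, $N_A$ and $N_B$ be white with $\sigma_B<\sigma_A$, and let $N_E$ have any covariance $\Sigma_E\succ0$. Put $\Psi=\Sigma_E+\frac{\sigma_A^2\sigma_B^2}{\sigma_A^2+\sigma_B^2}I$. As $\sigma_0\to\infty$,
\[
B\to I,\qquad
G\to\frac1{\sigma_A^2+\sigma_B^2}\begin{bmatrix}\sigma_B^4&\sigma_A^2\sigma_B^2\\ \sigma_A^2\sigma_B^2&\sigma_A^4\end{bmatrix}\otimes\Psi^{-1},\qquad
\eta\to\frac{\sigma_A^4-\sigma_B^4}{\sigma_A^4+\sigma_B^4}\cdot\frac{\lambda_{\min}(\Psi)}{\lambda_{\max}(\Psi)} .
\]
If $\Sigma_E$ is then scaled up, $\eta$ stays bounded away from zero while $C_1\to\infty$. The range (\ref{eq:range}) therefore covers a fraction of the achievable key rates that tends to one.

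\section{Proof of Theorem \ref{thm:outer}}\label{sec:outer}

\subsection{Preliminaries}

Fix a protocol and let $U=(F,S_n)$. This is again a transcript, namely that of the protocol in which Alice finally announces $S_n$. By induction on the messages, transcripts have the product form
\begin{equation}\label{eq:rect}
\Pr\{U=u\,|\,x^n,y^n\}=f_u(x^n)g_u(y^n).
\end{equation}
In the same way, given $(W^n,F)$ the local randomness of the two parties is independent. The conditional law of Alice's randomness depends only on $(X^n,F)$, and that of Bob's only on $(Y^n,F)$.

A \emph{level} is a matrix $\Sigma$ with $0\preceq\Sigma\preceq\Sigma_w$. It is \emph{interior} if both inequalities are strict. Given a level $\Sigma$, let $V$ be jointly Gaussian with $W$ with $\Sigma_{w|v}=\Sigma$. Generate $V^n$ from $W^n$ letter by letter, independently of the protocol. Define
\[
\psi_U(\Sigma)=\frac1nI(U;W^n|V^n),\qquad M_U(\Sigma)=\frac1n\sum_{i=1}^n\mathbb E\,\mathrm{Cov}(W_i|V^n,U),
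\]
and define $\psi_F$ and $M_F$ likewise. These depend on $V$ only through $\Sigma$, because $\mathbb E[W|V]$ is a sufficient statistic whose joint law with $W$ is determined by $\Sigma$.

The observations of Bob, Alice and Eve have levels
\[
\Sigma_Y=\diag(I,0),\qquad \Sigma_X=\diag(0,I),\qquad Q .
\]
The following lemma is proved in Appendix \ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
The function $\psi_U$ is continuous on the set of levels, and $\psi_U(0)=0$. At interior levels it is continuously differentiable, with
\[
2\nabla\psi_U=N_U:=\Sigma^{-1}-\Sigma^{-1}M_U\Sigma^{-1}.
\]
The same holds for $F$, and $0\preceq N_F\preceq N_U$.
\end{lemma}

The next lemma collects what the protocol tells us. Put $\delta_n=\frac1n(\log2+\varepsilon_n\log|{\cal S}_n|)$.

\begin{lemma}\label{lem:op}
\begin{enumerate}
\item $\frac1n(\log|{\cal S}_n|-\nu_n)\le\psi_U(Q)-\psi_F(Q)+\delta_n$.
\item $\psi_U(\Sigma_Y)\le\psi_F(\Sigma_Y)+\delta_n$, and $\psi_U=\psi_F$ at every level $\diag(0,w)$.
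\item $n\psi_F(\Sigma_Y)$ is at most $\sum\log|{\cal F}_j|$ over Alice's messages, and $n\psi_F(\Sigma_X)$ is at most the same sum over Bob's messages.
\item For every $V$ as above, $I(F;W^n|V^n)\ge I(F;X^n|Y^n,V^n)+I(F;Y^n|X^n,V^n)$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.}
Since $S_n\markov(Y^n,F)\markov S_n'$, Fano's inequality gives $H(S_n|Y^n,F)\le n\delta_n$. Hence
\[
H(S_n|F,Z^n)\le I(S_n;W^n|F,Z^n)+n\delta_n,
\]
which is part 1. The same Fano bound gives the first half of part 2. For the second half, side information of level $\diag(0,w)$ determines $X^n$, and $S_n\markov(X^n,F)\markov(Y^n,V^n)$.

For parts 3 and 4, expand each mutual information by the chain rule over the messages. If Alice sends $F_j$, then $F_j\markov(X^n,F^{j-1})\markov(Y^n,V^n)$. So $F_j$ contributes nothing to $I(F;Y^n|X^n,V^n)$, and
\[
I(F_j;X^n|Y^n,V^n,F^{j-1})\le I(F_j;W^n|V^n,F^{j-1})\le\log|{\cal F}_j| .
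\]
Bob's messages are symmetric. Summing proves part 4, and taking $V$ constant proves part 3. \qed

\subsection{Converse Part}

The proof has three steps. We first subtract the contribution of the one-way Gaussian solution. We then bound the change of the remainder along a line segment. Finally we join $\Sigma_X$ and $\Sigma_Y$ to Eve's level by three segments.

\medskip
\noindent{\em Step 1: Change of variable.}
For a level $\Sigma$ put
\[
\tS=\tau(\Sigma):=C^{-1}\Sigma(I+D\Sigma)^{-1}C^{-1},\qquad
\phi(\tS):=\psi_U(\Sigma)-\tfrac12\log\det(I+D\Sigma).
\]
For invertible $\Sigma$ we have $\tS^{-1}=C\Pi C$, where $\Pi=\Sigma^{-1}+D$. The map $\tau$ is an order preserving homeomorphism from the levels onto the \emph{tilted levels} $0\preceq\tS\preceq\tS_w$, where
\[
\tS_w^{-1}=\begin{bmatrix}I&-\tB\\-\tB^T&I\end{bmatrix}.
\]
It preserves interior levels and block diagonal levels. It fixes $\Sigma_Y$ and every level $\diag(0,w)$, and it sends $Q$ to $\tQ$.

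\begin{lemma}\label{lem:grad}
At interior tilted levels, $2\nabla\phi=\tN:=C(\Pi-\Pi M_U\Pi)C$. This matrix has the following properties.
\begin{enumerate}
\item If $\tS_1\preceq\tS_2$, then $\tN(\tS_1)\succeq\tN(\tS_2)$.
\item If $\Xi\succeq0$ and $D\Xi=0$, then $\ip{\tN}{\Xi}=\ip{N_U}{\Xi}\ge0$.
\item $\tN(\diag(u,w))=\diag(N_x(u),N_y(w))$, where
\[
N_x(u)=2\nabla_u\phi(\diag(u,0)),\qquad N_y(w)=2\nabla_w\psi_U(\diag(0,w)).
\]
Moreover $N_y\succeq0$, and $N_x$ is bounded below.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.}
Write $\log\det(I+D\Sigma)=\log\det\Pi-\log\det\Sigma^{-1}$, and note that $d\Pi=d(\Sigma^{-1})$. Lemma \ref{lem:smooth} gives $d\psi_U=-\frac12\ip{\Sigma-M_U}{d\Pi}$. Therefore $d\phi=-\frac12\ip{\Pi^{-1}-M_U}{d\Pi}$. Substituting $d\Pi=-\Pi C\,d\tS\,C\Pi$ gives the formula for $\tN$.

For part 1, let $\Gamma=\Pi_1-\Pi_2\succeq0$, and let $M_1,M_2$ be the values of $M_U$ at the two levels. The side information of the first level can be taken to be $(V_2,V')$, where $V'=\Gamma^{1/2}W+N'$ and $N'$ is an independent standard Gaussian vector. With $\hat W_i=\mathbb E[W_i|V_2^n,U]$, consider the estimator
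\[
\hat W_i+\Pi_1^{-1}\Gamma^{1/2}(V_i'-\Gamma^{1/2}\hat W_i).
\]
Its error is $\Pi_1^{-1}[\Pi_2(W_i-\hat W_i)-\Gamma^{1/2}N_i']$. It cannot beat the conditional mean, so
\[
\Pi_1M_1\Pi_1\preceq\Pi_2M_2\Pi_2+\Pi_1-\Pi_2 .
\]
This is part 1.

For part 2, if $Dv=0$ then $Cv=v$ and $\Pi v=\Sigma^{-1}v$. Hence $v^T\tN v=v^TN_Uv$.

For part 3, at a block diagonal level $X^n$ and $Y^n$ are independent given $V^n$. By (\ref{eq:rect}) they remain independent given $(V^n,U)$. So $M_U$ and $\tN$ are block diagonal, and
\[
I(U;W^n|V^n)=I(U;X^n|Y^n,V^n)+I(U;Y^n|X^n,V^n).
\]
It follows that $\phi(\diag(u,w))=\phi(\diag(u,0))+\psi_U(\diag(0,w))$, which identifies the two blocks. Part 2 gives $N_y\succeq0$. Finally, $M_U\preceq\Sigma$ gives $\tN\succeq-C(D+D\Sigma_wD)C$. \qed

\medskip
\noindent{\em Step 2: Integration along a segment.}
For $0\prec w\preceq I$ define
\[
\bar N_x=\int_0^1N_x(sI)\,ds,\qquad \bar N_y(w)=\int_0^1N_y(sw)\,ds,\qquad \bar N_y=\bar N_y(I).
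\]
The integrands are bounded below. By continuity of $\phi$,
\begin{equation}\label{eq:traces}
\tr\bar N_x=2\phi(\Sigma_Y),\qquad \ip{\bar N_y(w)}{w}=2\psi_U(\diag(0,w)),
\end{equation}
so the integrals converge absolutely. Since $N_y\succeq0$, we also have
\begin{equation}\label{eq:scale}
0\preceq\bar N_y(I/\kappa)\preceq\kappa\bar N_y .
\end{equation}

\begin{lemma}\label{lem:seg}
Let $\tS_0,\tS_1$ be tilted levels. Suppose that one of them is $\succeq\diag(I,0)$ and the other is $\succeq\diag(0,w)$, where $0\prec w\preceq I$. Let $h$ be continuous on the tilted levels and continuously differentiable in the interior. Suppose that for some fixed $\Theta\succeq0$,
\[
2\ip{\nabla h}{\tS_1-\tS_0}\le\ip{\tN}{\Theta}
\]
throughout the interior. Then
\[
2h(\tS_1)-2h(\tS_0)\le\ip{\bar N_x}{\Theta_{xx}}+\ip{\bar N_y(w)}{\Theta_{yy}} .
\]
\end{lemma}

\noindent{\em Proof.}
Fix $\vartheta\in(0,1)$, and consider the segment from $\vartheta\tS_0$ to $\vartheta\tS_1$. Parametrize it by $s\in[0,1]$, starting from the end that dominates $\vartheta\diag(I,0)$. For $0<s<1$, the point with parameter $s$ dominates
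\[
\diag\big(\vartheta(1-s)I,\ \vartheta sw\big),
\]
and both matrices are interior. By parts 1 and 3 of Lemma \ref{lem:grad}, at that point
\[
\ip{\tN}{\Theta}\le\ip{N_x(\vartheta(1-s)I)}{\Theta_{xx}}+\ip{N_y(\vartheta sw)}{\Theta_{yy}} .
\]
Integrating over $s$ gives
\[
2h(\vartheta\tS_1)-2h(\vartheta\tS_0)\le\int_0^\vartheta\big[\ip{N_x(sI)}{\Theta_{xx}}+\ip{N_y(sw)}{\Theta_{yy}}\big]ds .
\]
Now let $\vartheta\to1$. \qed

The two ends of the segment need not be comparable. This is why the lemma applies to a non-degraded eavesdropper.

\medskip
\noindent{\em Step 3: Three segments.}
Let $(H,T)$ be admissible, and put
\begin{equation}\label{eq:SH}
\tS_H=\begin{bmatrix}I+\tB H\tB^T&\tB H\\H\tB^T&H\end{bmatrix},\qquad w=(H^{-1}+\tB^T\tB)^{-1}.
\end{equation}
By (\ref{eq:adm}), we have $w\preceq I$ and
\[
\tS_H^{-1}=\tS_w^{-1}+\diag(0,w^{-1}-I).
\]
Thus $\tS_H$ is a tilted level, and $\tau^{-1}(\tS_H)$ is the level of
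\[
V=(w^{-1}-I)^{1/2}Y+{\cal N}(0,I).
\]
The pairs $(V,Y)$ and $(V,X)$ have levels $\Sigma_Y$ and $\diag(0,w)$. Therefore $\tS_H$ dominates both of these matrices. Write $\psi_y(w)$ for the common value of $\psi_U$ and $\psi_F$ at $\diag(0,w)$. Part 4 of Lemma \ref{lem:op} gives
\begin{equation}\label{eq:Fbound}
\psi_F(\tau^{-1}(\tS_H))\ge\psi_F(\Sigma_Y)+\psi_y(w).
\end{equation}
Admissibility also gives $\tB H\tB^T\preceq\mu I$. This is equivalent to $\tB^T\tB\preceq\mu H^{-1}$, that is, to
\begin{equation}\label{eq:Hw}
H\preceq\lambda w .
\end{equation}

The first segment runs from $\Sigma_Y$ to $\tS_H$. Apply Lemma \ref{lem:seg} with $h=\phi$ and $\Theta=\tS_H-\Sigma_Y$. By (\ref{eq:traces}) and (\ref{eq:Hw}),
\begin{equation}\label{eq:seg1}
2\phi(\tS_H)\le\ip{\bar N_x}{I+\tB H\tB^T}+2\lambda\psi_y(w).
\end{equation}

The second segment runs from $\Sigma_X=\diag(0,I)$ to $\tS_H$. Apply the lemma with $h=\phi$, with $I$ in the role of $w$, and with $\Theta=\tS_H-\diag(0,w)$. The hypothesis holds by part 2 of Lemma \ref{lem:grad}, because $\Theta$ exceeds the increment by $\diag(0,I-w)\succeq0$. Since $2\phi(\Sigma_X)=\tr\bar N_y$, we get
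\begin{equation}\label{eq:seg2}
2\phi(\tS_H)\le\ip{\bar N_x}{I+\tB H\tB^T}+\ip{\bar N_y}{I+H-w}.
\end{equation}

By (\ref{eq:Hw}), $I+H-w\preceq I+aH$. Average (\ref{eq:seg1}) and (\ref{eq:seg2}) with weights $1/\lambda$ and $a$, and subtract twice (\ref{eq:Fbound}). The terms $\psi_y(w)$ cancel. With $h_0:=\phi-\psi_F\circ\tau^{-1}$, we obtain
\begin{equation}\label{eq:mid}
2h_0(\tS_H)\le\ip{\bar N_x}{I+\tB H\tB^T}+\ip{\bar N_y}{aI+a^2H}-2\psi_F(\Sigma_Y).
\end{equation}

The third segment runs from $\tS_H$ to $\tQ$. Let $\Theta$ be the block matrix in (\ref{eq:adm}). Then
\[
\tQ-\tS_H=\Theta-\Xi,\qquad \Xi:=\diag(\lambda I-\tQ_{xx},\ T-\tQ_{yy}+H)\succeq0,
\]
and $D\Xi=0$ by (\ref{eq:slack}). The derivative of $\tau^{-1}$ is $d\Sigma=\Lambda\,d\tS\,\Lambda^T$ with $\Lambda=(I+\Sigma D)C$, and $\Lambda\Xi=\Xi$. Using $0\preceq N_F\preceq N_U$ and part 2 of Lemma \ref{lem:grad}, we find
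\begin{align*}
2\ip{\nabla h_0}{\Theta-\Xi}
&=\ip{\tN}{\Theta}-\ip{N_U}{\Xi}-\ip{N_F}{\Lambda\Theta\Lambda^T}+\ip{N_F}{\Xi}\\
&\le\ip{\tN}{\Theta}.
\end{align*}
Moreover, $\tS_H\succeq\diag(I,0)$ and $\tQ\succeq\diag(0,K_{yy}^{-1})\succeq\diag(0,I/\kappa)$. So Lemma \ref{lem:seg} and (\ref{eq:scale}) give
\begin{equation}\label{eq:seg3}
2h_0(\tQ)-2h_0(\tS_H)\le\ip{\bar N_x}{\mu I-\tB H\tB^T}+\kappa\ip{\bar N_y}{T}.
\end{equation}

Add (\ref{eq:mid}) and (\ref{eq:seg3}). The coefficient of $\bar N_x$ becomes exactly $\lambda I$, and that of $\bar N_y\succeq0$ is at most $LI$. By (\ref{eq:traces}),
\[
h_0(\tQ)\le\lambda\phi(\Sigma_Y)-\psi_F(\Sigma_Y)+L\psi_F(\Sigma_X).
\]
The definitions give
\[
h_0(\tQ)=\psi_U(Q)-\psi_F(Q)-R_k(\mu)-R_p(\mu),\qquad \phi(\Sigma_Y)=\psi_U(\Sigma_Y)-R_p(\mu).
\]
Together with parts 1 and 2 of Lemma \ref{lem:op}, this yields
\[
\frac1n(\log|{\cal S}_n|-\nu_n)-(1+\lambda)\delta_n\le R_k(\mu)+\mu\big(\psi_F(\Sigma_Y)-R_p(\mu)\big)+L\psi_F(\Sigma_X).
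\]
Using part 3 of that lemma and letting $n\to\infty$ proves (\ref{eq:outer}). Finally, $a+a^2\lambda=\mu$, so (\ref{eq:crit}) implies $L\le\mu$. \qed

\section{Proofs of Theorems \ref{thm:scalar} and \ref{thm:vector}}\label{sec:exact}

\subsection{Proof of Theorem \ref{thm:scalar}}

Given $0\le R_k<C_1$, choose $\lambda=\lambda_1e^{-2R_k}\in(1,\lambda_1]$. Then $R_k(\mu)=R_k$ and $a=1-e^{2R_k}/\lambda_1$, and $R_p(\mu)$ is the right side of (\ref{eq:scalar}). It remains to find an admissible pair satisfying (\ref{eq:crit}).

Put $g=e_y^2$ and $\tilde r=\tB$, so that $\kappa=1+g$. Tilting does not change $\rho$. Hence
\[
\tK_{xx}=1+\rho^2\tilde r^2g,\qquad \tK_{xy}=-\tilde r(1-\rho g),\qquad \tK_{yy}=\kappa,\qquad \tQ_{xx}=\lambda .
\]
Let $u=g(1+\rho)^2/\kappa$ and $\zeta=g\rho(1+\rho)/\kappa$. Inverting $\tK$ gives
\begin{equation}\label{eq:sc}
a=\tilde r^2(1-u),\qquad \tQ_{xy}=\lambda\tilde r(1-u+\zeta),\qquad
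\tQ_{yy}=\lambda\Big(1-u+2\zeta-\frac{\rho^2g(1-\tilde r^2)}{\kappa}\Big).
\end{equation}
We try $H=\lambda(1-u-y)$ with $y\ge0$. Then
\[
1+\tilde r^2H\le\lambda=\tQ_{xx}\le(1-\tilde r^2)^{-1},
\]
so the upper bound on $H$ in (\ref{eq:adm}) holds. The other two conditions in (\ref{eq:adm}) hold if
\begin{equation}\label{eq:sc2}
T\ge\lambda(y+2\zeta),\qquad
\begin{bmatrix}\lambda\tilde r^2y&\lambda\tilde r(y+\zeta)\\ \lambda\tilde r(y+\zeta)&T\end{bmatrix}\succeq0 .
\end{equation}

If $-1\le\rho\le0$, take $y=-\zeta\ge0$ and $T=0$. Then (\ref{eq:sc2}) holds, and $H=\lambda(1-\rho g)/\kappa\in(0,\lambda]$. So (\ref{eq:crit}) holds at every slope.

If $0<\rho<1$, take $y=u\rho/(1-\rho)$ and $T=\lambda(y+\zeta)^2/y$. These satisfy (\ref{eq:sc2}). Since $\zeta=u\rho/(1+\rho)$, we have
\[
H=\lambda\Big(1-\frac{u}{1-\rho}\Big),\qquad T=\frac{\lambda u}{1-\rho}\cdot\frac{4\rho}{(1+\rho)^2}.
\]
Thus (\ref{eq:crit}) is equivalent to $a^2\ge4\kappa\rho/(1+\rho)^2$, which is the hypothesis. The hypothesis also implies $a>\rho$. By (\ref{eq:sc}) we then have $1-u>a>\rho$, so $H>0$.

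Finally, for $\rho>0$ we have $a<1-u\le1/\kappa$. So the hypothesis follows from $a^3\ge4\rho/(1+\rho)^2$, which is the same as $R_k\le C_1-\Delta(\rho)$. \qed

\subsection{Proof of Theorem \ref{thm:vector}}

\noindent{\em Part 1.}
Consider the degraded source and any $\mu>0$. Then $\tK=\tS_w^{-1}+\diag(0,G_{yy})$. Hence $\tQ=\tS_{H_0}$ in the notation of (\ref{eq:SH}), with
\[
H_0=\tQ_{yy}=(K_{yy}-\tB^T\tB)^{-1}.
\]
By (\ref{eq:slack}), $\tB H_0\tB^T\preceq\mu I$. As in (\ref{eq:Hw}), this gives $H_0\preceq\lambda K_{yy}^{-1}\prec\lambda I$.

Take $H=(1-\epsilon)H_0$ and $T=\epsilon H_0+\epsilon I$. The quadratic form of the block matrix in (\ref{eq:adm}) at $(p,q)$ equals
\[
\epsilon|\tB^Tp+q|_{H_0}^2+\big(\mu|p|^2-|\tB^Tp|_{H_0}^2\big)+\epsilon|q|^2 .
\]
All three terms are nonnegative, and they vanish together only when $p=0$ and $q=0$. For small $\epsilon>0$, all inequalities in (\ref{eq:adm}) and (\ref{eq:crit}) are therefore strict. Their data are continuous in $\mu$ and in the source, so they persist nearby.

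Choose $\mu_1>\max\{\mu_0,\lambda_1\}$. By compactness, one neighborhood of the source works for all $\mu\in[\mu_0,\mu_1]$. Shrink it so that $R_k(\mu_1)=R_p(\mu_1)=0$ throughout. The inequality at slope $\mu_1$ then implies the inequality at every larger slope.

\medskip
\noindent{\em Part 2.}
We use the following estimate, which is proved in Appendix \ref{app:est}.

\begin{lemma}\label{lem:est}
If $\lambda\ge100$ and $\gamma\sqrt\lambda\le1/10$, then some admissible pair has
\[
L\le\mu-a^2\lambda\gamma\eta+25\gamma\sqrt\lambda\,(1+\lambda\gamma).
\]
\end{lemma}

Suppose that $\eta\sqrt\lambda\ge26(1+\lambda\gamma)$. Since $\eta\le2$, we have $\lambda\ge169$ and $\gamma\sqrt\lambda\le1/13$. In particular $26a^2\ge25$. So Lemma \ref{lem:est} gives $L\le\mu$.

For (\ref{eq:range}) we may assume $\lambda_1\ge\lambda_*$. Then $d:=\lambda_1^{-1/2}\le\eta/10\le1/5$. By the definition of $\lambda_1$, there is a vector $(x,y)$ with $|x|=1$ at which the quadratic form of $K$ equals $d^2$. That is,
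\[
|x-By|^2+y^T(I-B^TB)y+|E_xx+E_yy|^2=d^2 .
\]
Hence $|y|\ge4/5$ and $|E_xBy+E_yy|\le d(1+\sqrt\gamma)$. The definition of $\eta$ now gives
\[
\eta\gamma|y|^2\le|E_yy|^2-|E_xBy|^2+\gamma d^2\le2\sqrt\gamma\,|y|\,d(1+\sqrt\gamma)+\gamma d^2 .
\]
Dividing by $\sqrt\gamma|y|^2$, we get
\[
\eta\sqrt\gamma\le\tfrac52d+\big(\tfrac14+\tfrac1{32}\big)\eta\sqrt\gamma .
\]
It follows that $\gamma\lambda_1\le13/\eta^2$. For $\lambda_*\le\lambda\le\lambda_1$ we thus have
\[
26(1+\lambda\gamma)\le442/\eta^2\le\eta\sqrt\lambda .
\]
As $\lambda$ runs over this interval, $R_k(\mu)$ runs over the range (\ref{eq:range}). \qed

\section{Conclusion}\label{sec:concl}

We bounded the value of backward communication in key agreement from Gaussian sources, for any number of rounds and any Gaussian eavesdropper. The bound determines the minimum public communication exactly for open sets of non-degraded sources, including satellite models.

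We have not determined the whole curve for every source. For $0<\rho<1$, the part near capacity remains open, and with it the key capacity of the satellite model under unlimited discussion. The exact results also need an asymmetry between Alice and Bob, so they do not cover the satellite model with $\sigma_A=\sigma_B$. There Theorem \ref{thm:outer} and Lemma \ref{lem:est} give only an outer bound.

\appendices

\section{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

We have $n\psi_U(\Sigma)=H(U|V^n)-H(U|W^n)$. Represent each letter as
\[
W_i=(\Sigma_w-\Sigma)^{1/2}V_i+\Sigma^{1/2}V_i',
\]
with independent standard Gaussian vectors $V_i$ and $V_i'$. Then $\Pr\{U=u|V^n\}$ is the average of $p(u|W^n)$ over $V'^n$.

If the kernel $p(u|\cdot)$ is continuous, this average is continuous in $\Sigma$ by dominated convergence. A general kernel can be approximated by continuous ones in $L^1$ of the law of $W^n$. That law does not depend on $\Sigma$, so the resulting $L^1$ error in $\Pr\{U=u|V^n\}$ is small uniformly in $\Sigma$. Entropy is uniformly continuous on a finite simplex. Hence $\psi_U$ is continuous. Clearly $\psi_U(0)=0$.

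At an interior level, take $V=\Gamma^{1/2}W+{\cal N}(0,I)$ with $\Gamma=\Sigma^{-1}-J\succ0$. Then
\[
n\psi_U=I(U;W^n)-I(W^n;V^n)+I(W^n;V^n|U).
\]
We use the gradient formula of Palomar and Verd\'u \cite{pv}. For a real input with finite second moments observed through a gain matrix in standard Gaussian noise, the gradient of the mutual information with respect to the gain equals the gain times the error covariance matrix. Applying it with and without conditioning on $U=u$ gives
\[
d\psi_U=-\tfrac12\ip{\Sigma-M_U}{d\Gamma}.
\]
The matrix $M_U$ is continuous in $\Gamma$, and $d\Gamma=-\Sigma^{-1}d\Sigma\,\Sigma^{-1}$. This proves the formula for $N_U$. Finally, $M_U\preceq M_F\preceq\Sigma$, since conditioning reduces the error covariance. Hence $0\preceq N_F\preceq N_U$. \qed

\section{Proof of Lemma \ref{lem:est}}\label{app:est}

The hypotheses give $\gamma\le1/100$, and $\|\tG\|\le\gamma$ because $\|C\|\le1$. Let $B_z=-\tK_{xx}^{-1}\tK_{xy}$ and $\Phi=B_z-\tB$. Then
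\[
\Phi=-\tK_{xx}^{-1}(\tG_{xx}\tB+\tG_{xy}),\qquad \|\Phi\|\le\sqrt2\,\gamma .
\]
Block inversion gives
\begin{equation}\label{eq:block}
\tQ=\diag(\tK_{xx}^{-1},0)+\begin{bmatrix}B_z\\I\end{bmatrix}\tQ_{yy}\begin{bmatrix}B_z\\I\end{bmatrix}^T,\qquad
\tQ_{yy}^{-1}=K_{yy}-B_z^T\tK_{xx}B_z .
\end{equation}

\medskip
\noindent{\em Bound on $\tQ_{yy}$.}
The inequality $\tQ_{xx}\preceq\lambda I$ is equivalent to $\tK\succeq\diag(I/\lambda,0)$. Taking a Schur complement gives
\[
K_{yy}\succeq B_z^Tf(\tK_{xx})B_z,\qquad f(k)=\frac{\lambda k^2}{\lambda k-1}.
\]
For $k\ge1$,
\[
\mu f(k)-\lambda k=-\frac{\lambda k(k-1)}{\lambda k-1}\ge-\frac\lambda\mu(k-1).
\]
Writing $\lambda K_{yy}=K_{yy}+\mu K_{yy}$ in (\ref{eq:block}), we obtain
\[
\lambda\tQ_{yy}^{-1}\succeq I+G_{yy}-\frac\lambda\mu B_z^T\tG_{xx}B_z .
\]
Since $A\preceq I/\mu$, the matrix $(I+A)^{-1/2}B_z$ differs from $B$ by at most
\[
\delta:=\frac1\lambda+\sqrt2\,\gamma\le\frac1{4\sqrt\lambda}
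\]
in norm. Therefore
\[
\frac\lambda\mu B_z^T\tG_{xx}B_z\preceq B^TG_{xx}B+\gamma\Big[\frac1\mu+\frac\lambda\mu(2\delta+\delta^2)\Big]I\preceq B^TG_{xx}B+\frac{0.7\gamma}{\sqrt\lambda}I .
\]
Also, $\tQ\preceq\tS_w$ gives $\tQ_{yy}^{-1}\succeq I-\tB^T\tB\succeq I-B^TB$. Adding $\gamma$ times this inequality, we find
\[
(\lambda+\gamma)\tQ_{yy}^{-1}\succeq(1+x)I,\qquad x:=\gamma\big(\eta-0.7/\sqrt\lambda\big).
\]
Here $|x|\le2\gamma$, so $(1+x)^{-1}\le\min\{1-x+4.1\gamma^2,\,1.03\}$. Hence
\begin{equation}\label{eq:Qyy}
\|\tQ_{yy}\|\le\lambda-\lambda\gamma\eta+1.3\gamma\sqrt\lambda\le1.05\lambda .
\end{equation}

\medskip
\noindent{\em An admissible pair.}
Let $\epsilon=10\gamma\sqrt\lambda\le1$, and choose
\[
H=\frac{\tQ_{yy}}{1+\epsilon},\qquad T=\tQ_{yy}-H+2.1\gamma\sqrt\lambda\,I .
\]
The first two conditions in (\ref{eq:adm}) hold. The third reads
\begin{equation}\label{eq:need}
\tQ-\tS_H+\diag\big(\lambda I-\tQ_{xx},\ 2.1\gamma\sqrt\lambda\,I\big)\succeq0 .
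\end{equation}
Fix $v=(p,q)$ and let $z=B_z^Tp+q$. By (\ref{eq:SH}) and (\ref{eq:block}),
\[
v^T(\tQ-\tS_H)v=-p^T(I-\tK_{xx}^{-1})p+|z|_{\tQ_{yy}}^2-|z-\Phi^Tp|_H^2 .
\]
Young's inequality gives
\[
|z-\Phi^Tp|_H^2\le\frac{(1+\epsilon/2)|z|^2_{\tQ_{yy}}+(1+2/\epsilon)|\Phi^Tp|^2_{\tQ_{yy}}}{1+\epsilon}
\le\Big(1-\frac\epsilon4\Big)|z|_{\tQ_{yy}}^2+\frac2\epsilon|\Phi^Tp|_{\tQ_{yy}}^2 .
\]
Using (\ref{eq:Qyy}), we get
\begin{equation}\label{eq:low}
v^T(\tQ-\tS_H)v\ge\frac\epsilon4|z|_{\tQ_{yy}}^2-c|p|^2,\qquad c:=\gamma+\frac{4.2\gamma^2\lambda}{\epsilon}\le0.52\gamma\sqrt\lambda .
\end{equation}

Let $P$ be the spectral projection of $\tQ_{xx}$ for the eigenvalues at most $\lambda/2$. Since $\tQ\preceq\tS_w$ and $\tQ_{xx}^{-1}\preceq\tK_{xx}$,
\[
I-\tB\tB^T\preceq\tQ_{xx}^{-1}\preceq\frac2\lambda I+(1+\gamma)P .
\]
Because $\tB^Tp=z-q-\Phi^Tp$, it follows that
\[
|p|^2\le3|z|^2+3|q|^2+(6\gamma^2+2/\lambda)|p|^2+(1+\gamma)|Pp|^2 .
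\]
With $|z|^2\le(1+\gamma)|z|^2_{\tQ_{yy}}$, this gives
\[
|p|^2\le4\big(|z|^2_{\tQ_{yy}}+|q|^2+|Pp|^2\big).
\]
Substitute this into (\ref{eq:low}). We have $4c\le\epsilon/4$, $4c\le2.1\gamma\sqrt\lambda$, and $4cP\preceq(\lambda/2)P\preceq\lambda I-\tQ_{xx}$. This proves (\ref{eq:need}).

\medskip
\noindent{\em The price.}
We have
\[
aI+a^2H+\kappa T=aI+a^2\tQ_{yy}+(\kappa-a^2)(\tQ_{yy}-H)+2.1\kappa\gamma\sqrt\lambda\,I .
\]
Here $0\le\kappa-a^2\le\gamma+2/\lambda$ and $\|\tQ_{yy}-H\|\le1.05\lambda\epsilon$. By (\ref{eq:Qyy}) and $a+a^2\lambda=\mu$,
\[
L\le\mu-a^2\lambda\gamma\eta+\gamma\sqrt\lambda\,(1.3+21+10.5\lambda\gamma+2.2),
\]
which implies the claim. \qed

\begin{thebibliography}{99}

\bibitem{maurer} U.~Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inform. Theory}, vol.~39, no.~3, pp.~733--742, 1993.

\bibitem{ac} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, part I: Secret sharing,'' \emph{IEEE Trans. Inform. Theory}, vol.~39, no.~4, pp.~1121--1132, 1993.

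\bibitem{cn} I.~Csisz\'ar and P.~Narayan, ``Common randomness and secret key generation with a helper,'' \emph{IEEE Trans. Inform. Theory}, vol.~46, no.~2, pp.~344--366, 2000.

\bibitem{wo1} S.~Watanabe and Y.~Oohama, ``Secret key agreement from correlated Gaussian sources by rate limited public communication,'' \emph{IEICE Trans. Fundamentals}, vol.~E93-A, no.~11, 2010, arXiv:1001.3705.

\bibitem{wo2} S.~Watanabe and Y.~Oohama, ``Secret key agreement from vector Gaussian sources by rate limited public communication,'' 2010, arXiv:1009.5760.

\bibitem{lcv1} J.~Liu, P.~Cuff, and S.~Verd\'u, ``Key capacity for product sources with application to stationary Gaussian processes,'' 2014, arXiv:1409.5844.

\bibitem{xc} Y.~Xu and D.~Cao, ``Secret key generation from vector Gaussian sources with public and private communications,'' 2020, arXiv:2004.05086.

\bibitem{llb} L.~Luzzi, C.~Ling, and M.~R.~Bloch, ``Optimal rate-limited secret key generation from Gaussian sources using lattices,'' 2022, arXiv:2206.10443.

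\bibitem{tyagi} H.~Tyagi, ``Common information and secret key capacity,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, no.~9, 2013.

\bibitem{lcv2} J.~Liu, P.~Cuff, and S.~Verd\'u, ``Secret key generation with limited interaction,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, no.~11, 2017.

\bibitem{cb} R.~A.~Chou and M.~R.~Bloch, ``Separation of reliability and secrecy in rate-limited secret-key generation,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, no.~8, 2014.

\bibitem{ga} A.~A.~Gohari and V.~Anantharam, ``Information-theoretic key agreement of multiple terminals, part I,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, no.~8, 2010.

\bibitem{ggk} A.~Gohari, O.~G\"unl\"u, and G.~Kramer, ``Coding for positive rate in the source model key agreement problem,'' \emph{IEEE Trans. Inform. Theory}, vol.~66, no.~10, 2020.

\bibitem{ag} H.~Abin and A.~Gohari, ``On the source model key agreement problem,'' 2025, arXiv:2502.00294.

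\bibitem{naito} M.~Naito, S.~Watanabe, R.~Matsumoto, and T.~Uyematsu, ``Secret key agreement by soft-decision of signals in Gaussian Maurer's model,'' \emph{IEICE Trans. Fundamentals}, vol.~E92-A, no.~2, 2009.

\bibitem{kaspi} A.~H.~Kaspi, ``Two-way source coding with a fidelity criterion,'' \emph{IEEE Trans. Inform. Theory}, vol.~31, no.~6, 1985.

\bibitem{stam} A.~J.~Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Information and Control}, vol.~2, 1959.

\bibitem{zamir} R.~Zamir, ``A proof of the Fisher information inequality via a data processing argument,'' \emph{IEEE Trans. Inform. Theory}, vol.~44, no.~3, 1998.

\bibitem{wtv} A.~B.~Wagner, S.~Tavildar, and P.~Viswanath, ``Rate region of the quadratic Gaussian two-encoder source-coding problem,'' \emph{IEEE Trans. Inform. Theory}, vol.~54, no.~5, 2008.

\bibitem{wcw} J.~Wang, J.~Chen, and X.~Wu, ``On the sum rate of Gaussian multiterminal source coding: New proofs and results,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, no.~8, 2010.

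\bibitem{pv} D.~P.~Palomar and S.~Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~1, 2006.

\end{thebibliography}

\end{document}
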